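# Classifying Persistent Cohomology Rings and Homotopy Types in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Persistent cup-length, cup modules and partition modules are efficiently computable but incomplete summaries of the persistent cohomology ring. The ring itself has seemed out of reach, because the known isomorphism tests for graded algebras take exponential time. We show that a generic filtration removes this obstacle. We compute a *complete* invariant of the persistent mod-$p$ cohomology ring in time $2^{O(\mu^3)}n^{O(1)}$, where $n$ is the size of the complex and $\mu$ is the largest multiplicity of a bar. This is polynomial for all simplex-wise filtrations and for Čech filtrations of almost all point sets. From this invariant we build a stable, polynomial-time distance that separates all non-isomorphic rings of simplex-wise filtrations. We then go beyond cohomology. In each fixed dimension, we decide in randomized polynomial time whether two simply connected Morse filtrations are filtered homotopy equivalent, and whether two arbitrary simplex-wise filtrations are stably equivalent.

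## 1 Introduction

The barcode of a persistence module is complete, stable and computable in polynomial time. Persistent cohomology also carries the cup product, and one would like an invariant of the resulting ring with the same three properties.

Dey and Rathod [14] identify the obstacle: the known isomorphism tests for graded algebras take exponential time [6]. The problem is at least as hard as Tensor Isomorphism [20], for which recent advances still give exponential bounds [19, 22]. Research has therefore concentrated on summaries, namely persistent cup-length [11], cup modules [28], partition modules [14] and Steenrod barcodes [27]. Dey and Rathod compute all cup modules of a $d$-complex with $n$ simplices in $O(dn^4)$ time, and they observe that even partition modules are incomplete. Herscovich [21] and Ginot and Leray [17] define distances that retain the whole multiplicative structure, but these come without efficient algorithms.

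The following examples, with mod-2 coefficients, show how much the summaries lose.

**Example 1.** Start with a vertex at time $0$ and attach circles $x_1,x_2,x_3$ at times $1,2,3$. At time $4$, attach a 2-cell along $[x_1,x_2]$ to obtain $K_\bullet$, or along $[x_1,x_3]$ to obtain $L_\bullet$. The spaces $K_t$ and $L_t$ are homeomorphic for every $t$, and all the summaries above agree. However, the unique nonzero degree-1 class at time $4$ that vanishes at time $2$ annihilates $H^1$ in $K_4$ and does not in $L_4$. So the persistent rings differ.

**Example 2.** Attach $k$ circles and then $k$ 2-cells, one at a time, the $j$-th along $\prod_{a<b}[x_a,x_b]^{T_{abj}}$. The cup product is the alternating map $T\colon\Lambda^2\mathbb F_2^k\to\mathbb F_2^k$. All surjective $T$ have the same summaries. An isomorphism class contains at most $2^{2k^2}$ choices of $T$, so $2^{k^3/2-O(k^2)}$ different persistent rings share these summaries. If instead all cells enter at once, and the number of 2-cells is arbitrary, ring isomorphism becomes pseudo-isometry of alternating bilinear maps. That problem is Tensor Isomorphism-complete [20].

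In Section 3 we compute a canonical form of the persistent cohomology ring: two filtrations receive the same output exactly when their rings are isomorphic (Theorem 6). The running time is $2^{O(\mu^3)}n^{O(1)}$, where $\mu$ is the largest multiplicity of a bar, and the exponent does not depend on the dimension. Simplex-wise filtrations, which are the input model of [14], have $\mu=1$. So do generic Čech filtrations. For Rips filtrations with distinct distances, we classify the product $H^1\otimes H^1\to H^2$ in polynomial time with no further hypothesis (Theorem 7).

By Example 2, some restriction on ties is needed unless Tensor Isomorphism is in P. Breaking ties arbitrarily does not help, because the refined ring depends on the choice.

In Section 4 we turn the canonical form into a pseudometric that is computable in polynomial time for all filtrations (Theorem 11). It lies between the bottleneck distance and the interleaving distance of rings, so it is stable. Near a simplex-wise filtration it approximates the latter distance within a factor of $3$.

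In Sections 5 and 6 we treat the filtered homotopy type itself, which determines all cohomology operations and Massey products. For simply connected Morse filtrations of fixed dimension, we decide filtered homotopy equivalence in randomized polynomial time (Theorem 13). For stable equivalence, no connectivity hypothesis is needed (Corollary 22). For comparison, homotopy equivalence of unfiltered simply connected complexes is decidable [29], and their Postnikov systems are computable in polynomial time in fixed dimension [7], but no polynomial-time equivalence test is known.

One principle underlies these results: a generic filtration forces isomorphisms to be triangular. For chain complexes this goes back to Barannikov [3], and for barcodes see Jacquard, Nanda and Tillmann [23]. Our orbit computation over finite fields is the classical tower-of-groups method [16, 31]; see also Luks [26] and Schwingel [30]. Bar multiplicity plays the role that eigenvalue multiplicity plays in graph isomorphism [2]. Over the integers, orbit problems for polycyclic groups are known to be decidable [15], and we prove the polynomial bound that our instances require. To our knowledge, this principle has not previously been used to give efficient classifications of persistent rings or homotopy types.

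## 2 Background and preliminaries

### 2.1 Persistent cohomology rings

Fix a prime $p$ and let $\mathbb F=\mathbb F_p$. A filtration $K_\bullet$ gives each of the $n$ simplices of a complex $K$ a rational value, no smaller than the values of its faces. The subcomplex $K_t$ consists of the simplices of value at most $t$. The filtration is *simplex-wise* if all values are distinct.

The *persistent ring* $A$ of $K_\bullet$ consists of the graded algebras $A_t=H^*(K_t;\mathbb F)$ and the restrictions $A_t\to A_s$ for $s\le t$. An isomorphism of persistent rings is a family of graded algebra isomorphisms commuting with the restrictions.

The underlying module has bars $[a_i,b_i)$ with $b_i\le\infty$, each labelled by a degree. By *endpoints* we mean the finite endpoints of bars, counted with multiplicity. A *persistent basis* consists of classes $e_i(t)\in A_t$ for $t<b_i$, compatible with restriction and zero for $t<a_i$, such that those with $a_i\le t<b_i$ form a basis of $A_t$. Cocycles representing such a basis are computable in $O(n^3)$ time [13].

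Let $t_1<\dots<t_k$ be the values taken by the endpoints. Then $A$ is determined up to isomorphism by these numbers and by the *tower* $A_{t_k}\to\dots\to A_{t_1}$.

Sections 3 and 4 apply equally to the positive-degree part of $A$, or to $A$ truncated above some degree. In those cases only the retained bars count.

### 2.2 Multiplicity and triangularity

Two bars are *equal* if they have the same interval and the same degree. The *multiplicity* $\mu$ is the largest size of a class of equal bars.

**Proposition 3.** *A simplex-wise filtration has distinct endpoints. For almost every finite point set in Euclidean space, the Čech filtration has distinct positive endpoints. In both cases $\mu\le1$.*

*Proof.* By the long exact sequence, the number of endpoints at $t$ is $\dim H^*(K_t,K_{<t})$. This gives the first claim.

For the second we use the interval structure described in [5]. For almost every point set, the affinely independent subsets with at least two points have distinct circumradii, since their squared circumradii are distinct rational functions of the coordinates. The smallest enclosing ball of a simplex of value $t>0$ is the smallest circumball of an affinely independent face $\sigma$, and $t$ determines $\sigma$.

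So the simplices of value $t$ are those between $\sigma$ and the set $\tau$ of all points in that ball. Their relative chain complex is acyclic if $\sigma\ne\tau$ and one-dimensional otherwise. Finally, only one bar has no positive endpoint. ∎

Order the bars lexicographically by degree, left endpoint and right endpoint.

**Lemma 4.** *Suppose $A$ and $A'$ have the same barcode. In persistent bases ordered as above, every isomorphism $\varphi\colon A\to A'$ is block lower triangular at every $t$. The blocks are the classes of equal bars.*

*Proof.* Take $t$ just below $b_i$, or very large if $b_i=\infty$, and write $\varphi(e_i(t))=\sum_jc_je'_j(t)$. The bars in this sum have the degree of $e_i$ and satisfy $a_j<b_i\le b_j$. By restriction, the formula holds for all smaller $t$. If $c_j\neq0$ and $a_j<a_i$, then at $t=a_j$ the left side vanishes and the right side does not. Hence $c_j\ne0$ implies $a_i\le a_j$ and $b_i\le b_j$. ∎

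### 2.3 Orbits of block triangular groups

We use the tower-of-groups method in the following form.

**Lemma 5.** *Let $G\le GL_N(\mathbb F)$ be given by block lower triangular generators, with a common block structure and blocks of size at most $b$. Given $v\in\mathbb F^N$, one can compute the lexicographically least vector of $Gv$, an element taking $v$ to it, and generators of its stabilizer. The time is polynomial in $p^b$ and the input size.*

*Proof.* Write $y_{\le j}$ for the first $j$ blocks of a vector $y$. The group acts on these prefixes. We maintain a vector $y\in Gv$ with least possible $y_{\le j}$, and generators of the stabilizer $G_j$ of this prefix. The vectors of $Gv$ with this prefix are exactly those of $G_jy$.

The $G_j$-orbit of $y_{\le j+1}$ has at most $p^b$ elements. Enumerate it, with a transversal, and move $y$ so that $y_{\le j+1}$ is least. Schreier's lemma gives generators of $G_{j+1}$, increasing their number by a factor of at most $p^b$.

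After each step we thin the generators by Sims's method. In the full block triangular group, fix successively longer prefixes of the first standard basis vector, then of the second, and so on. This gives a chain $B_0\ge B_1\ge\dots\ge1$ of length at most $N^2$, with indices at most $p^b$ and easy membership tests.

Process the generators in turn. Suppose $g\in B_i\setminus B_{i+1}$. If a previously kept generator $h$ lies in $gB_{i+1}$, replace $g$ by $h^{-1}g$ and repeat. Otherwise keep $g$. Identity elements are discarded. The kept elements generate the same group, and there are at most $N^2p^b$ of them. ∎

## 3 Algorithm: canonical form of the persistent ring

We record all the structure constants of the tower in one vector and minimize it over the changes of basis allowed by Lemma 4.

**Algorithm** CanonicalRing($K_\bullet$)

- Step 1. Compute the barcode, its endpoint values $t_1<\dots<t_k$, and a persistent basis ordered as in Lemma 4.
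- Step 2. Let $v(A)$ list the matrices, in this basis, of all restrictions $A_{t_j}\to A_{t_{j-1}}$ and all products $A_{t_j}\otimes A_{t_j}\to A_{t_j}$.
- Step 3. Let $G$ be the product over $j$ of the groups of invertible, degree-preserving, block lower triangular matrices on $A_{t_j}$. It acts on such lists by change of basis.
- Step 4. Use Lemma 5 to find the least vector of $Gv(A)$. Return it together with the barcode.

### 3.1 Correctness and complexity of CanonicalRing

**Theorem 6.** *CanonicalRing runs in time $p^{O(\mu^3)}n^{O(1)}$. Two filtrations receive the same output if and only if their persistent rings are isomorphic. In that case an isomorphism is found in the same time. For $p=2$, the same holds for persistent rings equipped with their Steenrod squares.*

*Proof.* Isomorphic rings have the same barcode. The barcode determines $G$ and its action, so suppose $A$ and $A'$ have the same barcode. An element $g\in G$ with $gv(A)=v(A')$ is a family of graded linear bijections preserving products and restrictions. It is therefore an isomorphism of towers. Conversely, every isomorphism belongs to $G$ by Lemma 4. Thus $A\cong A'$ exactly when the two orbits coincide, that is, when their least vectors coincide. The elements that take $v(A)$ and $v(A')$ to this vector give an isomorphism.

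Step 2 multiplies polynomially many pairs of cocycles and expresses the results in the basis by Gaussian elimination. The group $G$ is generated by polynomially many elementary and diagonal matrices. Its representation has polynomial dimension. It is a direct sum of tensor products of at most three factors, each of which is some $A_{t_j}$ or its dual.

Reverse the block order in the dual factors, and order tuples of blocks lexicographically. The representation is then block lower triangular with blocks of size at most $\mu^3$, and Lemma 5 gives the time bound.

For $p=2$, append the matrices of the Steenrod squares to $v(A)$. They are linear maps computable in polynomial time [27], and the argument is unchanged. ∎

The algorithm applies in the same way to any tower of graded algebras given by matrices.

### 3.2 Rips filtrations

A Rips filtration can have repeated bars even when all distances are distinct. For products of degree-1 classes, this does no harm.

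**Theorem 7.** *For Rips filtrations of finite metric spaces with distinct nonzero distances, a complete invariant of the persistent product $H^1\otimes H^1\to H^2$ is computable in polynomial time.*

*Proof.* At most one edge enters at each value, so the degree-1 bars have distinct left endpoints. Use persistent bases to identify $H^1$ and $H^2$ with the standard modules $V$ and $W$ given by their barcodes. The group $G=\operatorname{Aut}(V)$ is triangular by Lemma 4. Lemma 5 gives generators for it, as the stabilizer of the restriction matrices.

The product is an element $x$ of $\operatorname{Hom}(V\otimes V,W)$, where the tensor product is pointwise. This space is a module over the finite ring $E=\operatorname{End}(W)$, and the actions of $E$ and $G$ commute. We must classify $x$ under $G\times E^\times$.

Bass's lemma [4] says that if $Ea+J=E$ for a left ideal $J$, then $a+J$ contains a unit. If $x'=ax$ and $x=bx'$, apply it with $J=\operatorname{Ann}(x)$, which contains $1-ba$. It follows that $E^\times x=E^\times x'$ if and only if $Ex=Ex'$. So it suffices to find a canonical form of the subspace $Ex$ under $G$. We work in $\bigoplus_j\operatorname{Hom}(V_{t_j}\otimes V_{t_j},W_{t_j})$, where $G$ acts triangularly.

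Adjoin the scalars to $G$, which does not change orbits of subspaces. In a nonzero subspace, the vectors whose first nonzero coordinate occurs as late as possible span a line. Use Lemma 5 to move a generator of this line to the least vector $w$ in its orbit, and output $w$. The stabilizer of the line is generated by the scalars and the stabilizer of $w$. It acts triangularly on the quotient by $\langle w\rangle$, where we recurse.

Each group in this recursion depends only on the barcodes and the previous outputs. Hence the list of outputs is an invariant of the orbit. It also determines a subspace in the orbit, so together with the barcodes it is complete. ∎

## 4 Stability

An *$\varepsilon$-interleaving* of persistent rings consists of graded algebra maps $A_{t+\varepsilon}\to B_t$ and $B_{t+\varepsilon}\to A_t$ that commute with restrictions and whose composites are the restrictions by $2\varepsilon$. Let $d_{\rm ring}$ be the infimum of such $\varepsilon$ [17]. Let $d_B$ be the maximum over all degrees of the bottleneck distance.

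Algebraic stability [8] gives $d_B\le d_{\rm ring}$. Moreover, $d_{\rm ring}$ is at most twice the Gromov–Hausdorff distance for Rips filtrations, and at most the Hausdorff distance for Čech filtrations [9, 17].

Computing $d_{\rm ring}$ is NP-hard. Indeed, unital algebra maps $\mathbb F^S\to\mathbb F^T$ correspond to maps $T\to S$. So for filtered trees, $d_{\rm ring}$ is the interleaving distance of merge trees, which is NP-hard [1]. We construct a computable substitute.

### 4.1 A distance from canonical forms

If a persistent ring $C$ has distinct endpoints, let its *type* $\tau(C)$ be the canonical form of its tower, reindexed by $1,\dots,k$.

**Lemma 8.** *Let $C$ have distinct endpoints, with gaps greater than $2\varepsilon$. Suppose the barcode of $C'$ is obtained by moving each endpoint by at most $\varepsilon$. Then $C$ and $C'$ are $\varepsilon$-interleaved if and only if $\tau(C)=\tau(C')$.*

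*Proof.* The endpoints $x_1<\dots<x_k$ of $C$ and $y_1<\dots<y_k$ of $C'$ occur in the same pattern. Put $x_{k+1}=y_{k+1}=\infty$. Then $y_j\le x_j+\varepsilon<y_{j+1}$.

Given an interleaving, the composite $C_{x_j+2\varepsilon}\to C'_{x_j+\varepsilon}\to C_{x_j}$ is an isomorphism. The three spaces have equal dimension, so the first map is an isomorphism too. These maps identify the towers.

Conversely, let $R_k\to\dots\to R_1\to R_0=0$ be the common tower. Then $C_t\cong R_{j(t)}$ and $C'_t\cong R_{j'(t)}$, where $j(t)$ and $j'(t)$ count the endpoints up to $t$. Since $j(t+\varepsilon)\ge j'(t)$ and $j'(t+\varepsilon)\ge j(t)$, the tower maps give an interleaving. ∎

We remove short bars by passing to images, as in homology inference [10]. For $\lambda>0$, define the persistent ring
$$A^\lambda_t=\operatorname{im}(A_{t+\lambda}\to A_{t-\lambda}).$$
Its bars are $[a+\lambda,b-\lambda)$, for the bars $[a,b)$ of $A$ of length greater than $2\lambda$. It is $\lambda$-interleaved with $A$, and $(A^\lambda)^{\lambda'}=A^{\lambda+\lambda'}$. An $\varepsilon$-interleaving of $A$ and $B$ restricts to one of $A^\lambda$ and $B^\lambda$.

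**Definition 9.** The *clearance* $\kappa_\lambda(A)$ is the minimum of the following numbers:

- $\lambda$;
- $|(b-a)/2-\lambda|$, for each bar $[a,b)$ of $A$;
- half the distance between any two endpoints of $A^\lambda$.

Let $\Phi_\lambda(A)$ be the function on types that equals $\kappa_\lambda(A)$ at $\tau(A^\lambda)$ and is zero elsewhere. If $\kappa_\lambda(A)=0$, it is the zero function. Set
$$d_{\rm can}(A,B)=\max\Big\{d_B(A,B),\ \sup_{\lambda>0}\|\Phi_\lambda(A)-\Phi_\lambda(B)\|_\infty\Big\}.$$

This is a supremum of pseudometrics, hence a pseudometric with values in $[0,\infty]$. In Example 1 we have $d_B=0$ and $d_{\rm can}=1/2$.

### 4.2 Stability and completeness

**Lemma 10.** *If $d_B(A,B)\le\varepsilon<\kappa_\lambda(A)$, then $A^\lambda$ and $B^\lambda$ satisfy the hypotheses of Lemma 8. In all cases, $|\kappa_\lambda(A)-\kappa_\lambda(B)|\le d_B(A,B)$.*

*Proof.* An $\varepsilon$-matching changes endpoints and half-lengths by at most $\varepsilon$, and unmatched bars have half-length at most $\varepsilon<\lambda$. So it matches the bars of half-length greater than $\lambda$ bijectively. This proves the first claim.

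It also shows that each number in Definition 9 for $B$ is at least $\kappa_\lambda(A)-\varepsilon$. The inequality $\kappa_\lambda(B)\ge\kappa_\lambda(A)-\varepsilon$ is trivial when $\varepsilon\ge\kappa_\lambda(A)$. Symmetry gives the second claim. ∎

**Theorem 11.** *For all filtrations, $d_{\rm can}$ is computable in polynomial time and satisfies*
$$d_B\le d_{\rm can}\le d_{\rm ring}.$$
*Suppose $A$ has distinct endpoints, with smallest gap $g$, and let $B$ be arbitrary. Then $d_{\rm can}(A,B)=0$ if and only if $A\cong B$. Moreover, if $d_{\rm can}(A,B)<g/4$, then $d_{\rm ring}(A,B)\le3\,d_{\rm can}(A,B)$.*

*Proof.* Let $A$ and $B$ be $\varepsilon$-interleaved, and fix $\lambda$. If both clearances are at most $\varepsilon$, then $\|\Phi_\lambda(A)-\Phi_\lambda(B)\|_\infty\le\varepsilon$. Otherwise, Lemmas 8 and 10 show that the types agree and that the clearances differ by at most $\varepsilon$. Hence $d_{\rm can}\le d_{\rm ring}$.

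Now let $\delta=d_{\rm can}(A,B)<g/4$, and choose $\delta<\lambda<g/4$. Then $\kappa_\lambda(A)=\lambda>\delta$, which forces $\tau(A^\lambda)=\tau(B^\lambda)$. By Lemmas 8 and 10, $A^\lambda$ and $B^\lambda$ are $\delta$-interleaved. Thus $d_{\rm ring}(A,B)\le\delta+2\lambda$, and we let $\lambda$ decrease to $\delta$. If $\delta=0$, the barcodes coincide, and Lemma 8 gives $\tau(A)=\tau(A^\lambda)=\tau(B^\lambda)=\tau(B)$. So $A\cong B$. The converse is clear.

To compute $d_{\rm can}$, cut the $\lambda$-axis at the half-differences of all pairs of endpoints of $A$ and of $B$. On each of the $O(n^2)$ open pieces, the surviving bars and the order of their endpoints are constant. Each clearance is there a minimum of polynomially many affine functions, and is either identically zero or positive. When it is positive, the type is locally constant by Lemma 8, since $A^\lambda$ and $A^{\lambda'}$ are $|\lambda-\lambda'|$-interleaved.

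So it suffices to compute types once on each piece and at each cut point, and then to maximize piecewise linear functions. A type is needed only when the clearance is positive. In that case Theorem 6 applies with $\mu\le1$. ∎

By Proposition 3, the hypothesis on $A$ holds for simplex-wise filtrations, and for the positive-degree rings of generic Čech filtrations.

## 5 Filtered homotopy type: a more refined invariant

From now on filtrations are indexed by $0,\dots,s$, and homology has integer coefficients. A *filtered homotopy equivalence* is a map $|K_s|\to|L_s|$ that restricts to a homotopy equivalence $|K_i|\to|L_i|$ for each $i$. Since inclusions of subcomplexes are cofibrations, one exists exactly when the two diagrams are joined by a zigzag of stagewise weak equivalences.

**Definition 12.** A filtration is *Morse* if $K_0$ is a vertex and every group $H_q(K_i,K_{i-1})$ is $0$ or $\mathbb Z$. It is *simply connected* if every $K_i$ is.

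A step may add many simplices. For instance, a discrete Morse function with distinct critical values, one critical vertex and no critical edges gives a simply connected Morse filtration.

**Theorem 13.** *Fix $d$. Filtered homotopy equivalence of simply connected Morse filtrations with at most $n$ simplices and dimension at most $d$ is decidable in randomized time $n^{O(2^d)}$. Equivalent inputs are always accepted, and inequivalent inputs are rejected with probability at least $1/2$.*

**Remark 14.** Simple connectivity is a promise on the input, and it cannot be dropped. Take a 2-complex $P$ whose fundamental group has unsolvable word problem. Filter it by a vertex, a spanning tree, and then one simplex at a time. In a last step, attach a triangulated disk along a word $w$, or along a trivial loop. If $w=1$, the two Morse filtrations are equivalent. If $w\ne1$, the last inclusion is injective on $\pi_1$ in only one of them. So without the promise the problem is undecidable.

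In this section we reduce Theorem 13 to an orbit problem over $\mathbb Z$. We assume that $H_*(K_i,K_{i-1})\cong H_*(L_i,L_{i-1})$ for all $i$, since otherwise the answer is no.

### 5.1 Nilpotent loop groups

Order the vertices and collapse nested spanning trees of the $K_i$. This replaces $K_\bullet$ by an equivalent filtration $X_\bullet$ of *reduced* simplicial sets, meaning those with a single vertex. Obtain $Y_\bullet$ from $L_\bullet$ in the same way.

We use three classical facts about Kan's loop group $GX$. The first two are in [24] and [18, Chapter V].

**(F1)** The group $(GX)_m$ is free on the $(m+1)$-simplices outside the image of $s_0$, with explicit faces and degeneracies. The functor $G$ sends inclusions to cofibrations. Its right adjoint $\overline W$ takes values in reduced Kan complexes, with $(\overline WH)_q=H_{q-1}\times\dots\times H_0$ and $\pi_{q+1}\overline WH=\pi_qH$. The unit $X\to\overline WGX$ is a weak equivalence. A surjection of simplicial groups is a Kan fibration. So is its image under $\overline W$, whose fibre is $\overline W$ of the kernel.

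**(F2)** The normalized chain complex of the abelianization $(GX)_{\rm ab}$ is the reduced normalized chain complex of $X$, shifted down by one. For a homomorphism $f\colon GX\to GY$, the map $f_{\rm ab}$ is a quasi-isomorphism if and only if $\overline Wf$ is a homology isomorphism.

**(F3)** (Curtis [12].) If $X$ is simply connected, then the $j$-th term $\gamma_jGX$ of the lower central series is $\lceil\log_2j\rceil$-connected.

Put $r=2^d$ and $QX=GX/\gamma_{r+1}GX$. Each $(QX)_m$ is a free nilpotent group of class $r$.

### 5.2 Adapted bases

Let $C$ be the normalized chain complex of $(GX_s)_{\rm ab}$, filtered by the subcomplexes $C^i$ that come from the $X_i$. Each $C^i/C^{i-1}$ is a free complex with free homology. It therefore has a basis consisting of pairs $\bar x,\partial\bar x$ and of cycles $\bar z$, with at most one $\bar z$ in each degree. Smith normal forms give such a basis in polynomial time [25].

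Lift $\bar x$ and $\bar z$ to $x,z\in C^i$. The elements $x,\partial x,z$ from steps up to $i$ form a basis of $C^i$. Define $C'$ and its basis from $Y_\bullet$ in the same way.

For $2\le q\le d$, wedging on the contractible simplicial set $\Delta^q/\Lambda^q_0$ from step $i$ onward adds one pair at that step. It does not change the filtered homotopy type. After $O(n)$ such additions, $C$ and $C'$ have equally many pairs in each step and degree. Fix a matching of these pairs.

In each degree, list first the elements $x$ and $\partial x$, in matching order for $C$ and $C'$. Then list the elements $z$ in order of their steps. A map between groups with ordered bases is *triangular* if, after abelianization, it sends the $j$-th basis element to $\pm$ the $j$-th basis element plus a combination of earlier ones.

**Lemma 15.** *Let $f\colon C\to C'$ be a filtered chain map that is a quasi-isomorphism at each stage. Then $f$ is filtered chain homotopic to a map $h$ that is triangular at each stage.*

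*Proof.* Let $D\subseteq C$ be the subcomplex spanned by the pairs. It has the filtered contraction $c$ given by $c(\partial x)=x$ and $c(x)=0$. Let $\pi\colon C\to D$ be the coordinate projection. Then $\psi=\partial c\pi+c\pi\partial$ is a filtered, null-homotopic chain retraction onto $D$.

Hence the quotient map $\rho\colon C\to C/D$ has a filtered chain section $\iota$ with $\iota\rho=1-\psi\simeq1$. Define $D',\rho',\iota'$ likewise, and let $\theta\colon D\to D'$ be the isomorphism given by the matching.

The map $\varphi=\rho'f\iota$ is a quasi-isomorphism at each stage, and hence on each successive quotient. The successive quotients of $C/D$ and $C'/D'$ have zero differential and rank at most one in each degree. So $\varphi$ is triangular in the bases given by the elements $z$.

Put $h=\iota'\varphi\rho+\theta\psi$. Then $h\simeq\iota'\rho'f\iota\rho\simeq f$. The map $h$ restricts to $\theta$ on $D$ and induces $\varphi$ on $C/D$, so it is triangular at each stage. ∎

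The natural Dold–Kan decomposition
$$\big((GX_i)_{\rm ab}\big)_m=\bigoplus_{\eta\colon[m]\twoheadrightarrow[k]}\eta^*C^i_k$$
now gives ordered bases of these abelian groups. We order first by $\eta$ and then as above. Lift each basis element to $(QX_i)_m$ as a product of powers of the original generators.

An endomorphism of a finitely generated free nilpotent group that is invertible on the abelianization is surjective. It is then bijective, since the group is Hopfian. So the lifts form a free basis of $(QX_i)_m$. Choose bases for $Y_\bullet$ in the same way.

### 5.3 From equivalences to isomorphisms

**Proposition 16.** *The filtrations $X_\bullet$ and $Y_\bullet$ are equivalent if and only if there are triangular isomorphisms*
$$(QX_i)_m\to(QY_i)_m\qquad(0\le i\le s,\ 0\le m<d)$$
*that commute with the faces, the degeneracies and the maps induced by the inclusions.*

*Proof.* Suppose the filtrations are equivalent. The diagram $X_\bullet$ consists of inclusions, and each $\overline WGY_i$ is a Kan complex. So there are compatible weak equivalences $X_i\to\overline WGY_i$. Let $f_i\colon GX_i\to GY_i$ be their adjoints.

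By (F2) and Lemma 15, the abelianization of $f$ is filtered chain homotopic to a triangular map $h$. Put $Z_i=(GY_i)_{\rm ab}$. By the Dold–Kan correspondence, the chain homotopy gives compatible homomorphisms $GX_i\to Z_i^{\Delta^1}$ whose two ends are induced by $f$ and $h$.

Since $GY_i\to Z_i$ is a fibration, the map
$$(GY_i)^{\Delta^1}\longrightarrow GY_i\times_{Z_i}Z_i^{\Delta^1}$$
is a trivial fibration of simplicial groups. Each $GX_{i-1}\to GX_i$ is a cofibration. We can therefore lift the homotopy, starting at $f$, by induction on $i$.

Its other end is a compatible family of homomorphisms $GX_i\to GY_i$ with abelianization $h$. The induced maps $(QX_i)_m\to(QY_i)_m$ are triangular. They are invertible on abelianizations, so they are isomorphisms.

Conversely, suppose the isomorphisms are given. Composing with the unit gives compatible maps $X_i\to\overline WQY_i$ in simplicial degrees at most $d$. These extend uniquely to all degrees, since $\dim X_i\le d$.

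By (F1) and (F3), the fibration $\overline WGY_i\to\overline WQY_i$ has a $d$-connected fibre. So the maps lift compatibly to $\overline WGY_i$, one simplex at a time in filtration order.

Let $f_i\colon GX_i\to GY_i$ be the adjoints of the lifts. They induce the given isomorphisms in degrees less than $d$. The normalized chains of the abelianizations vanish in all other degrees, so each $(f_i)_{\rm ab}$ is an isomorphism. By (F2) and Whitehead's theorem for simply connected spaces, each $\overline Wf_i$ is a weak equivalence. This gives the zigzag
$$X_\bullet\to\overline WGX_\bullet\to\overline WGY_\bullet\leftarrow Y_\bullet.\qquad∎$$

### 5.4 Linearization

**Definition 17.** An *orbit instance* consists of vectors $v,w\in\mathbb Z^N$, generators of a group $\Gamma$ of lower triangular integer matrices with diagonal entries $\pm1$, and generators of an additive group $\Lambda$ of strictly lower triangular integer matrices. They must satisfy two conditions.

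- **(O1)** The space $\mathfrak u=\mathbb Q\Lambda$ is a Lie algebra, and $\exp(\Lambda)\subseteq\Gamma$.
- **(O2)** Among the generators of $\Gamma$ are $\sigma_1,\dots,\sigma_c$ such that every element of $\Gamma$ has the form $\sigma_1^{e_1}\cdots\sigma_c^{e_c}u$, with $e_j\in\{0,1\}$ and $u\in\exp(\mathfrak u)$.

**Lemma 18.** *In time $n^{O(r)}$ one can construct an orbit instance such that $w\in\Gamma v$ if and only if the isomorphisms of Proposition 16 exist.*

*Proof.* Let $F$ be free nilpotent of class $r$ on $x_1,\dots,x_k$. Let $R$ be the free associative ring on $T_1,\dots,T_k$ modulo terms of degree greater than $r$. We use the theorems of Magnus and Witt [32, Part I, Chapter IV]:

- The map $x_j\mapsto1+T_j$ embeds $F$ in $R^\times$.
- Leading terms identify $\gamma_jF/\gamma_{j+1}F$ with the degree-$j$ part of the free Lie ring, for $j\le r$.
- That part is a direct summand of the degree-$j$ part of $R$.

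Consequently, a homomorphism $\alpha$ between such groups induces a ring homomorphism $\hat\alpha$, functorially, and $\hat\alpha$ determines $\alpha$.

Let $\mathfrak f\subseteq R\otimes\mathbb Q$ be the Lie algebra generated by the elements $\log(1+T_j)$. Then
$$F=R\cap\exp(\mathfrak f).\tag{1}$$
The inclusion $\subseteq$ follows from the Baker–Campbell–Hausdorff formula. For the reverse inclusion, let $y\ne1$ belong to the right side. The lowest-degree term of $y-1$ is a rational Lie polynomial with integer coefficients in $R$, and hence an integral Lie polynomial. Divide $y$ by an element of $F$ with the same leading term, and induct on the degree.

Let $\Gamma_F$ be the group of triangular automorphisms of $F$. It is generated by the following automorphisms, each of which changes one generator:

- $x_j\mapsto x_j^{-1}$;
- $x_j\mapsto x_jx_i$, for $i<j$;
- $x_j\mapsto x_jy$, for $y$ a left-normed commutator of the generators of weight between $2$ and $r$.

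Indeed, the first two kinds realize every triangular action on $F_{\rm ab}$. The third kind removes the remaining discrepancy one weight at a time.

Order the monomials of $R$ by increasing degree, and within each degree in decreasing lexicographic order. Then $\Gamma_F$ acts on $R$ by lower triangular matrices with diagonal entries $\pm1$.

Let $\mathfrak u_F$ be the Lie algebra of strictly lower triangular derivations of $R\otimes\mathbb Q$ that preserve $\mathfrak f$. It is defined by linear equations. Compute a basis, clear denominators, and multiply by $(\operatorname{rank}R)!$. Let $\Lambda_F$ be the integer span of the result.

For $\delta\in\Lambda_F$, the maps $\exp(\pm\delta)$ are integral unitriangular ring automorphisms preserving $\mathfrak f$. By (1), they come from $\Gamma_F$. This is (O1). Every element of $\Gamma_F$ is a product of distinct inversions with an automorphism $u$ for which $\hat u$ is unitriangular. Since $\hat u$ is a unipotent ring automorphism preserving $\mathfrak f$, we have $\log\hat u\in\mathfrak u_F$. This is (O2).

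Now use the adapted bases to identify both $(QX_i)_m$ and $(QY_i)_m$ with a standard group $F_{i,m}$. Let $v$ list the matrices $\hat\alpha$ of all faces, degeneracies and inclusions for $X_\bullet$ in degrees less than $d$. Let $w$ be the corresponding list for $Y_\bullet$. The group $\prod_{i,m}\Gamma_{F_{i,m}}$ acts on such lists by change of basis. The required isomorphisms are exactly the elements that take $v$ to $w$.

As in Theorem 6, this action is lower triangular in a suitable order of the coordinates. Let $\Gamma$ be its image, and let $\Lambda$ be the image of $\bigoplus_{i,m}\Lambda_{F_{i,m}}$ under the derived action. Conditions (O1) and (O2) pass to these images.

For fixed $d$, each $F_{i,m}$ has rank $O(n)$, so all dimensions are $n^{O(r)}$. The exponents in the adapted bases have polynomial bit length. The corresponding changes of basis of $R$ are computed by truncated binomial expansions and inverted by linear algebra. So the entries of $v$ and $w$ have bit length $n^{O(r)}$. ∎

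## 6 Algorithm: filtered homotopy equivalence

Solving an orbit instance coordinate by coordinate over $\mathbb Z$ risks producing exponentially long numbers. We show that one congruence, with a partly random modulus of polynomial length, decides it.

For a vector $y$, let $\operatorname{lead}(y)$ be the position of its first nonzero coordinate, with $\operatorname{lead}(0)=\infty$.

**Algorithm** HomotopyTest($K_\bullet,L_\bullet$)

- Step 1. Reject if $H_*(K_i,K_{i-1})\not\cong H_*(L_i,L_{i-1})$ for some $i$.
- Step 2. Construct the orbit instance $(v,w,\Gamma,\Lambda)$ of Lemma 18.
- Step 3. Compute the set $P$ of leads of nonzero vectors of $\mathfrak uv$. For each $k\in P$, find $\xi_k\in\Lambda$ with $\operatorname{lead}(\xi_kv)=k$ and $a_k:=(\xi_kv)_k>0$.
- Step 4. Set $M_0=3\cdot N!\prod_{k\in P}(a_kN!)$. Choose a random prime $\ell<2^B$, where $B$ is a sufficiently large polynomial in the size of the instance.
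- Step 5. Accept if and only if $w\equiv gv\pmod{M_0\ell}$ for some $g\in\Gamma$.

Step 3 is Gaussian elimination over $\mathbb Q$ followed by clearing denominators. Hence the $\xi_k$ and $M_0$ have polynomial bit length.

### 6.1 Orbits modulo an integer

**Lemma 19.** *For any $M\ge3$, one can decide whether $w\in\Gamma v$ modulo $M$ in time polynomial in $\log M$ and the size of the instance. No factorization of $M$ is needed.*

*Proof.* Work modulo $M$. We maintain generators of the stabilizer $H$ of the first $k$ coordinates of $v$. We also replace $w$ by a translate that agrees with $v$ in these coordinates. Then $w\in\Gamma v$ if and only if $w\in Hv$.

On vectors with this prefix, $h\in H$ acts on coordinate $k+1$ by $t\mapsto\pm t+\beta(h)$. The elements with sign $+$ form a subgroup $H^+$ of index at most two, with generators given by Schreier's lemma. On $H^+$, the map $\beta$ is a homomorphism to $\mathbb Z/M$. The extended Euclidean algorithm gives $h_0\in H^+$ such that $\beta(h_0)$ generates the image, and it gives the order $o$ of the image.

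The orbit of $v_{k+1}$ is a union of at most two cosets of $\beta(H^+)$. By solving linear congruences, we either reject or move $w$ so that $w_{k+1}=v_{k+1}$. In the same way we find an element of sign $-$ fixing $v_{k+1}$, if there is one. The next stabilizer is generated by that element and $\ker(\beta|_{H^+})$.

To generate the kernel, multiply each generator $g$ of $H^+$ by a power of $h_0$ to obtain $g'\in\ker\beta$. The kernel is generated by $h_0^o$ and the conjugates $h_0^jg'h_0^{-j}$ for $j\ge0$. The subgroups obtained by allowing $j\le J$ increase with $J$, and they stop growing once two consecutive ones agree. The ambient group has order at most $M^{N^2}$, so $j\le N^2\log_2M$ suffices.

Finally, we thin the generators. Treat the matrix positions in order of distance from the diagonal, starting with the diagonal itself. Each entry is a homomorphism to a cyclic group on the subgroup where all earlier entries are those of the identity. Run the Euclidean algorithm using replacements $g\mapsto gh^j$, which preserve the generated group. This makes the current entry trivial for all but one of the remaining generators, and we set that one aside. At the end, at most $N^2$ generators are nontrivial. ∎

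### 6.2 Correctness of HomotopyTest

The set $\exp(\mathfrak u)$ is a group, by the Baker–Campbell–Hausdorff formula. For $\xi\in\mathfrak u$,
$$\exp(\xi)v-v=\Big(\sum_{j=0}^{N-1}\frac{\xi^j}{(j+1)!}\Big)\xi v.\tag{2}$$
The matrix in parentheses is unitriangular. So $\exp(\xi)v-v$ has the same lead and the same leading coefficient as $\xi v$.

Suppose $k=\operatorname{lead}(y-v)$ belongs to $P$. An *elimination step* replaces $y$ by
$$y'=\exp(-t\xi_k)\,y,\qquad t=(y-v)_k/a_k.$$
Since $y'-v=\exp(-t\xi_k)\big(y-\exp(t\xi_k)v\big)$, equation (2) gives $\operatorname{lead}(y'-v)>k$. The step does not change the $\exp(\mathfrak u)$-orbit of $y$.

**Lemma 20.** *If $y\in\mathbb Z^N\cap\exp(\mathfrak u)v$ and $y\equiv v\pmod{M_0}$, then $y\in\Gamma v$.*

*Proof.* For $k\ge1$ put $M_k=\prod_{j\in P,\,j\ge k}(a_jN!)$. If $y\ne v$, then $k=\operatorname{lead}(y-v)$ lies in $P$ by (2). We perform elimination steps, maintaining that $y$ is integral and $y\equiv v\pmod{M_k}$.

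Under this condition, $t$ is an integer multiple of $N!\,M_{k+1}$. Hence $\exp(-t\xi_k)$ lies in $\Gamma$ by (O1), and it is congruent to the identity modulo $M_{k+1}$. So the condition persists. After at most $N$ steps we reach $v$, having applied only elements of $\Gamma$. ∎

**Lemma 21.** *Let $y\in\mathbb Z^N\setminus\exp(\mathfrak u)v$, and let $S$ be the combined bit size of $y$ and the instance. There are at most $2^{S^{O(1)}}$ primes $\ell$ for which $y\equiv uv\pmod\ell$ for some integer matrix $u\in\exp(\mathfrak u)$.*

*Proof.* Perform elimination steps over $\mathbb Q$. They cannot reach $v$, so they stop at a vector $y^*=gy$ for which $k=\operatorname{lead}(y^*-v)$ is finite and not in $P$. Here $g\in\exp(\mathfrak u)$ has entries in $\mathbb Z[1/M_0]$.

Write each intermediate vector over a common denominator. One step changes the maximum bit length $b$ to at most $(N+1)b+S^{O(1)}$. So the nonzero rational number $\delta=(y^*-v)_k$ has bit length at most $2^{S^{O(1)}}$. It suffices to rule out every prime $\ell$ that divides neither $M_0$ nor the numerator of $\delta$.

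Suppose $y\equiv uv\pmod\ell$ for such a prime. Since $\ell>N$, the matrix $\xi=\log(gu)\in\mathfrak u$ has entries in the localization $\mathbb Z_{(\ell)}$, and (2) can be reduced modulo $\ell$. As $y^*\equiv\exp(\xi)v$, the reduction of $\xi v$ has lead $k$.

On the other hand, $\xi v=\sum_{j\in P}c_j\xi_jv$ for some rationals $c_j$. The vectors $\xi_jv$ are integral and in echelon form, and their leading coefficients are units in $\mathbb Z_{(\ell)}$. Therefore every $c_j$ lies in $\mathbb Z_{(\ell)}$, and the reduction of $\xi v$ is zero or has its lead in $P$. This contradicts $k\notin P$. ∎

*Proof of Theorem 13.* By Proposition 16 and Lemma 18, filtrations that pass Step 1 are equivalent exactly when $w\in\Gamma v$. In that case the algorithm accepts.

Suppose that $w\notin\Gamma v$ and the algorithm accepts. By (O2),
$$w\equiv\sigma uv\pmod{M_0\ell},\qquad\sigma=\sigma_1^{e_1}\cdots\sigma_c^{e_c},\quad u\in\Gamma\cap\exp(\mathfrak u).$$
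Put $y=\sigma^{-1}w$. If $y\in\exp(\mathfrak u)v$, then Lemma 20 applied to $u^{-1}y$ gives $w\in\Gamma v$, a contradiction. So $\ell$ is one of the primes counted in Lemma 21 for $y$.

There are at most $2^c$ possible vectors $y$, each of polynomial size. The number of primes causing a false acceptance is therefore at most exponential in a polynomial of the instance size. There are $\Omega(2^B/B)$ primes below $2^B$, so a polynomial $B$ makes the probability of choosing a bad one at most $1/4$.

We find $\ell$ by sampling and primality testing, and accept if polynomially many trials all fail. This adds at most $1/4$ to the error. The time bound follows from Lemmas 18 and 19. ∎

### 6.3 Arbitrary simplex-wise filtrations

Write $K_+$ for $K$ with a disjoint basepoint. Two filtrations starting from the empty complex are *stably equivalent* if $\Sigma^k(K_\bullet)_+$ and $\Sigma^k(L_\bullet)_+$ are filtered homotopy equivalent for some $k$. The stable type determines the persistence modules of all generalized cohomology theories, together with their stable operations.

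**Corollary 22.** *For fixed $d$, stable equivalence of simplex-wise filtrations of $d$-complexes is decidable in randomized polynomial time with one-sided error.*

*Proof.* Let $k\ge d+2$, and put $U_i=\Sigma^k(K_i)_+$ and $V_i=\Sigma^k(L_i)_+$. By Freudenthal's theorem, $V_i\to\Omega\Sigma V_i$ is $(2k-1)$-connected, while $\dim U_i\le2k-2$.

So the adjoint of a filtered equivalence $\Sigma U_\bullet\to\Sigma V_\bullet$ lifts, cell by cell and up to filtered homotopy, to a map $U_\bullet\to V_\bullet$. The lift is a homology isomorphism of simply connected spaces at each stage, and hence an equivalence. It therefore suffices to test $k=d+2$.

The joins $(K_i)_+*\partial\Delta^k$ are naturally equivalent to these suspensions. They have size $O(n)$ and dimension at most $2d+2$. Preceded by the base vertex, they form a simply connected Morse filtration. Now apply Theorem 13. ∎

## 7 Conclusion

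For simplex-wise filtrations, the persistent cohomology ring has an invariant that is complete, stable and computable in polynomial time. The difficulty of graded algebra isomorphism enters only through repeated bars. The same rigidity makes the stable homotopy type tractable in fixed dimension, and also the full homotopy type of simply connected Morse filtrations.

We have not optimized the exponents, and our bounds do not compete with the $O(dn^4)$ cost of cup modules [14]. Reducing them is the main practical question. Two further questions are whether Theorem 13 can be derandomized, and whether its equivalence test can be strengthened to a canonical form.
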